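\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Ham}{\mathsf{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Failure of Price's law]{Failure of Price's law on axisymmetric
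spacetimes with several black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an analytic, stationary, axisymmetric spacetime with two or more
black holes must trap light stably, under a condition on its light rings which
holds for every collinear Majumdar--Papapetrou spacetime and, up to scale, for
all but one of the vacuum binaries of Bach and Weyl. On such a spacetime the
uniform local decay of waves is at best a power of $\log t$, whatever finite
loss of derivatives is allowed, and generic smooth compactly supported data
decay at no polynomial rate.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks which stationary black hole spacetimes obey Price's law, and
shows that the number of black holes is an obstruction. We consider stationary
axisymmetric spacetimes of dimension $1+3$. Under mild hypotheses we find that,
as soon as there are two black holes, some light rays are stably trapped. Waves
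then decay, in general, more slowly than every power of $t$. The reason is
topological, and applies however far apart the black holes are.

Price \cite{Pr} predicted that waves on the Schwarzschild spacetime decay
locally like $t^{-3}$. Tataru \cite{Ta} proved this bound for a large class of
stationary spacetimes, and the leading term was found in \cite{AAG,Hi}. For
metrics approaching Minkowski space at the rate $r^{-\kappa}$, Morgan \cite{Mo}
and Morgan--Wunsch \cite{MW} obtained the rate $t^{-\kappa-2+\ep}$. In these
general results the exponent comes from low frequencies and the geometry near
infinity. High frequencies are handled by a hypothesis, namely integrated local
energy decay with a finite loss of derivatives, or a spectral counterpart of
it. The hypothesis holds for a subextremal Kerr black hole \cite{DRS}. One
might expect it to hold for widely separated black holes too, since each of
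them traps light unstably. Our theorem shows that it does not.

Without information on trapping, the general upper bounds are logarithmic
\cite{Bu,Mos}. Logarithmic lower bounds were proved for Kerr--AdS black holes
by Holzegel--Smulevici \cite{HS}, for ultracompact stars by Keir \cite{Ke}, and
for black strings and a class of black rings by Benomio \cite{Be}. In each case
a symmetry reduction exhibits a potential well.

The basic examples with several black holes are the Majumdar--Papapetrou
spacetimes
\begin{equation}\label{MP}
\g=-U^{-2}dt^2+U^2|d\mathbf x|^2,\qquad
U=1+\sum_{j=1}^n\frac{M_j}{|\mathbf x-\mathbf x_j|},\qquad M_j>0 .
\end{equation}
They are the only regular static electrovacuum spacetimes with disconnected
horizon \cite{CT}. Shipley and Dolan \cite{SD} found a potential well, that is,
a stable circular photon orbit, for two equal masses $M$ whose separation $a$
satisfies
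\begin{equation}\label{window}
\sqrt{16/27}<a/M<\sqrt{32/27}.
\end{equation}
The closest result to ours is the recent work of Tang and Tao \cite{TT}. They
define quasinormal modes for \eqref{MP} and, for equal masses in the range
\eqref{window}, construct exponentially accurate quasimodes and quasinormal
frequencies exponentially close to the real axis. The well on which this rests
is special. It is absent at other separations, it disappears numerically once
the masses differ appreciably, and in vacuum it cannot occur \cite{DS}.

We obtain stable trapping without any well. The rays we find oscillate while
they circle the axis, and no potential barrier need confine them. Stable
non-circular rays have been seen numerically in particular spacetimes
\cite{DS,CHR}. Daza, Shipley, Dolan and Sanju\'an \cite{DSDS} observed
numerically, for equal masses in \eqref{MP}, that two periodic rays merge and
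vanish as the angular momentum grows; our proof shows that some event of this
kind is unavoidable when there is no well. Degree arguments have been used to
count \emph{circular} photon orbits. They give a stable one for horizonless
ultracompact objects \cite{CBH}, but for several black holes they guarantee
only unstable ones \cite{CHN}.

\subsection{The Spacetimes}
We work with metrics
\begin{equation}\label{metric}
\g=-N^2dt^2+R^2(d\varphi-\omega\,dt)^2+\qq
\qquad\text{on }\R_t\times S^1_\varphi\times X .
\end{equation}
Here $X$ is the interior of a connected surface with boundary $\Xb$, $\qq$ is a
Riemannian metric on $\Xb$, and $N,R,\omega$ are functions on $\Xb$. The
components $Z_1,Z_2,\dots$ of $\partial\Xb$ are the pieces of the rotation
axis, while the horizons and spatial infinity are ends of $\Xb$. For $n$ black
holes strung along the axis, $\Xb$ is a closed half-plane with $n$ boundary
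segments or points removed, so the axis has $n+1$ components. Set
\[
\Omega=\omega+N/R .
\]
The critical points of $\Omega$ correspond to the circular null geodesics of
positive angular momentum, and are called \emph{light rings}. We assume the
following.
\begin{enumerate}
\item[(i)] $\Xb$ is simply connected. The data $N,R,\omega,\qq$ are smooth on
$\Xb$ and real analytic on $X$, $N>0$, and $R$ is a boundary defining function.
The axis is totally geodesic for the \emph{optical metric} $N^{-2}\qq$.
\item[(ii)] If $d_i$ is the optical distance to $Z_i$, then $d_i+d_j$ is proper
on $\Xb$ for $i\ne j$. Some compact subset of $\Xb$ contains every periodic or
constant curve in $X$ which is the projection of a null geodesic.
\item[(iii)] At each light ring, $\Hess\Omega$ has a positive eigenvalue.
\end{enumerate}
Hypothesis (i) allows ergoregions, and conical singularities (struts) on the
axis. Hypothesis (ii) concerns only the ends. It holds for asymptotically flat
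ends, for nondegenerate horizons, and for the horizons of \eqref{MP}. Under the
null energy condition, (iii) says only that $\Hess\Omega\ne0$ at each light
ring. These facts are checked in Appendix~\ref{app}.

\subsection{Local Energy Decay}
Let $K\subset S^1\times X$ be compact. For smooth data
$u[0]=(u,\partial_tu)|_{t=0}$ supported in $K$, let $u$ be the solution of
$\Box_\g u=0$. If there are struts, we take the solution of locally finite
energy. The best uniform rate of local decay with a loss of $s$ derivatives is
\[
D_s(t)=\sup\big\{\|u(t)\|_{L^2(K)}:\ \|u[0]\|_{H^{s+1}\times H^s}\le1\big\}.
\]
The weak local energy decay estimate assumed in \cite{Ta,Mo,MW} implies that,
for some $s$,
\begin{equation}\label{led}
\int_0^\infty\|u(t)\|^2_{L^2(K)}\,dt\le C\|u[0]\|^2_{H^{s+1}\times H^s}.
\end{equation}

\subsection{Statement of Main Theorem}

\begin{theorem}\label{main}
Let $\g$ satisfy {\rm(i)--(iii)}, and suppose that the axis has at least three
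components. Then there are a compact set $K\subset S^1\times X$ and $\delta>0$
with the following properties.
\begin{enumerate}
\item[(a)] For every large integer $m$ there are a real $\sigma_m=O(m)$ and a
smooth $v_m$ supported in $K$ such that, for all $s\ge0$,
\[
\|v_m\|_{L^2}=1,\quad \|v_m\|_{H^s}\le C_sm^s,\quad
\|\Box_\g(e^{-i\sigma_mt}v_m)\|_{H^s(K)}\le C_se^{-m^\delta}.
\]
\item[(b)] For every $s\ge0$ the estimate \eqref{led} fails, and
\[
\limsup_{t\to\infty}\ (\log t)^{(s+1)/\delta}D_s(t)>0 .
\]
If $D_s$ is bounded, the lower limit is positive as well.
\item[(c)] For a residual set of smooth data supported in $K$,
\[
\limsup_{t\to\infty}\ t^\ep\|u(t)\|_{L^2(K)}=\infty
\qquad\text{for every }\ep>0 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The conclusions of Theorem~\ref{main} hold for:
\begin{enumerate}
\item[(1)] every Majumdar--Papapetrou spacetime with $n\ge2$ collinear centers,
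and in particular every one with $n=2$, for all masses and separations;
\item[(2)] every asymptotically flat exterior \eqref{metric} of $n\ge2$
nondegenerate black holes on the axis which satisfies {\rm(i)} and the null
energy condition, and has no light ring where $\Hess\Omega=0$;
\item[(3)] every Bach--Weyl (double Schwarzschild) vacuum spacetime, except
possibly the one in which both rods have length $(1+\sqrt5)/2$ times the gap
between them.
\end{enumerate}
\end{corollary}

The number three is sharp: Schwarzschild satisfies (i)--(iii) with two axis
components, and obeys Price's law. We do not determine the best $\delta$; when
there is a well the error in (a) is $e^{-cm}$, as in \cite{TT}. We also leave
open the exceptional spacetime in (3), and \eqref{MP} with non-collinear
centers.

\subsection{Paper Overview}
Null geodesics with a fixed ratio $\nu$ of energy to angular momentum are the
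motions of a particle in the region $\{\Omega\le\nu\}\subset X$.
Section~\ref{sec:brake} collects facts about the periodic motions which come to
rest on the boundary of this region.

Section~\ref{sec:top} is the main part of the paper. For large $\nu$, any two
components of the axis are joined by such a motion, found by minimizing length.
We follow these motions as $\nu$ decreases. If there is no stable trapping they
cannot bifurcate, and each must shrink to a saddle point of $\Omega$. Three
axis components give three motions, and the topology of $X$ forces two of them
into the same saddle, which is impossible.

Section~\ref{sec:quasi} constructs quasimodes on the resulting stable orbit,
and Section~\ref{sec:proof} deduces the main theorem.

\section{Background on Brake Orbits}\label{sec:brake}

By uniformization we regard $X$ as a simply connected domain in $\R^2$, with
$\qq=\Lambda|dx|^2$ and $\Lambda$ analytic. Up to parametrization, the
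projections of null geodesics with angular momentum $1$ and energy $\nu$ are
the solutions $x(s)$ of
\begin{equation}\label{ode}
\ddot x=-\nabla V_\nu(x),\qquad \tfrac12|\dot x|^2+V_\nu(x)=0,
\end{equation}
where
\[
V_\nu=\frac\Lambda2\Big(\frac1{R^2}-\frac{(\nu-\omega)^2}{N^2}\Big)
=k_\nu(\Omega-\nu),\qquad
k_\nu=\frac{\Lambda}{2N^2}\Big(\nu-\omega+\frac NR\Big).
\]
We consider only solutions in $\{\Omega\le\nu\}$, and call $\nu$ their
\emph{level}. On and near this set,
\begin{equation}\label{mono}
k_\nu>0,\qquad\partial_\nu V_\nu<0 .
\end{equation}

Given $x_0\in X$, let $x(s)$ be the solution of level $\Omega(x_0)$ released
from rest at $x_0$. It is constant exactly when $x_0$ is a light ring. The pair
$\gamma=(x_0,T)$ is a \emph{brake orbit} if $\dot x(T)=0$ and $\dot x\ne0$ on
$(0,T)$. Then $x$ is even and $2T$-periodic, and $\ddot x\neq0$ at $0$ and $T$.
The \emph{action} of $\gamma$ is $\int_0^T|\dot x|^2ds$. We give the set of
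brake orbits the topology of $X\times(0,\infty)$. Since $\Omega\to+\infty$ at
the axis, (ii) shows that all brake orbits and light rings of level at most $C$
lie in one compact subset of $X$.

\subsection{Normal variations}
Along a brake orbit, $\dot x(s)/\sin(\pi s/T)$ is analytic and nowhere zero.
Let $\be$ be its direction and $\bn$ a unit normal, and write $\dot x=v\be$ and
$\dot\be=\varkappa\bn$. All of these are $2T$-periodic; $\be,\bn$ are even and
$v,\varkappa$ are odd. With $H=\Hess V_\nu(x(s))$, put
\[
Q=H(\bn,\bn)+3\varkappa^2 .
\]
This function depends continuously on the orbit. Differentiating \eqref{ode}
gives $H(\be,\be)=\varkappa^2-\ddot v/v$ and
$H(\be,\bn)=-\dot\varkappa-2\varkappa\dot v/v$. Hence, for $Y=\phi\be+\psi\bn$,
\begin{multline}\label{second}
|\dot Y|^2-H(Y,Y)=\dot\psi^2-Q\psi^2
+\Big(\dot\phi-\frac{\dot v}{v}\phi-2\varkappa\psi\Big)^2\\
+\frac d{ds}\Big(\frac{\dot v}v\phi^2+2\varkappa\phi\psi\Big).
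\end{multline}
The linearized energy of a Jacobi field, that is, of a solution of
$\ddot Y=-HY$, is $v$ times the quantity which is squared in \eqref{second}.
When it vanishes, $\psi$ solves Hill's equation
\begin{equation}\label{hill}
\ddot\psi+Q\psi=0 .
\end{equation}
So the linearized Poincar\'e map of $\gamma$ is the period map of \eqref{hill}.
Let $\psi_0,\psi_1$ be the solutions with Cauchy data $(1,0)$, $(0,1)$. As $Q$
is even, the trace of the period map is \cite[Chapter 1]{MaWi}
\[
\tr\gamma=2+4\dot\psi_0(T)\psi_1(T).
\]
Let $\mu=\mu(\gamma)$ be the lowest Neumann eigenvalue of $-\partial_s^2-Q$ on
$[0,T]$. Call $\gamma$ \emph{short} if $\psi_0,\psi_1>0$ on $(0,T]$. This is an
open condition.

\begin{lemma}\label{short}
An orbit with $\mu\ge0$ is short. For a short orbit, the numbers $\mu$,
$\dot\psi_0(T)$ and $\tr\gamma-2$ have the same sign.
\end{lemma}

\begin{proof}
Let $\phi_0>0$ be the Neumann ground state. If $\psi_j(s_1)=0$ with
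$0<s_1\le T$, then $\int(\dot\psi^2-Q\psi^2)$ vanishes for
$\psi=\psi_j1_{[0,s_1]}$. When $\mu\ge0$ this makes $\psi$ a multiple of
$\phi_0$, which is absurd. The second claim follows from
$\mu\int_0^T\phi_0\psi_0=\phi_0(T)\dot\psi_0(T)$.
\end{proof}

\subsection{The shooting function}
Let $\gamma=(x_0,T)$ be short, of level $\nu_0$. Near $x_0$ use the coordinates
$y=(x-x_0)\cdot\bn(0)$ and $\nu=\Omega(x)$. Release a particle from rest at
$(y,\nu)$, and stop it at the time near $T$ when its velocity is orthogonal to
$\be(T)$. Write that velocity as $F(y,\nu)\bn(T)$, and let $S(y,\nu)$ be the
action up to that time. The functions $F$ and $S$ are analytic, and the zeros
of $F$ are the brake orbits near $\gamma$. Linearization gives
\begin{equation}\label{Fy}
\partial_yF(0,\nu_0)=\dot\psi_0(T).
\end{equation}
If $x_1$ is the stopping point, the first variation formula reads
\[
dS=F\,\bn(T)\cdot dx_1-\Big(\int\partial_\nu V_\nu\,ds\Big)d\nu .
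\]
Thus, near $(0,\nu_0)$,
\begin{equation}\label{Sy}
\partial_yS=(\psi_0(T)+o(1))F,\qquad\partial_\nu S>0 .
\end{equation}

The sign of $F$ does not depend on the stopping rule. Indeed, let $(f_1,f_2)$
be an orthonormal frame close to $(\pm\be(T),\bn(T))$, and stop when
$\dot x=Gf_2$ for some $G$. The stopping time changes by $O(F)$, and $\ddot x(T)$
is parallel to $\be(T)$. So $G\,f_2\cdot\bn(T)=(1+o(1))F$ near $\gamma$. In
particular one shooting function determines the type, in the following sense,
of all nearby orbits. The type is unchanged when $\bn$ is replaced by $-\bn$.

\begin{definition}\label{def}
A short orbit is \emph{repelling} if $F(\cdot,\nu_0)$ changes sign from $-$ to
$+$ at $0$, and \emph{restoring} if it changes sign from $+$ to $-$. A brake
orbit is \emph{stable} if either
\begin{enumerate}
\item[(E)] $\tr\gamma=2\cos2\pi\alpha$, where $|j\alpha-j'|\ge cj^{-2}$ for some
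$c>0$ and all integers $j\ge1$, $j'$; or
\item[(P)] $\gamma$ is restoring and $\mu(\gamma)=0$.
\end{enumerate}
We say that $\Omega$ has a \emph{well} if
$\min_{\overline O}\Omega<\min_{\partial O}\Omega$ for some open $O\Subset X$.
\end{definition}

By \eqref{Fy}, repelling orbits have $\mu\ge0$ and restoring orbits have
$\mu\le0$. Case (P) corresponds to the stable parabolic points of Sim\'o
\cite{Si}.

\section{Stable Trapping from Topology}\label{sec:top}

\begin{theorem}\label{trap}
Under the hypotheses of Theorem~\ref{main}, either $\Omega$ has a well or there
is a stable brake orbit.
\end{theorem}

\emph{Throughout this section we assume that there is no well and no stable
brake orbit}, and we derive a contradiction. The construction of brake orbits
from the Jacobi metric goes back to Seifert \cite{Se}; see also \cite{GZ}. The
continuation argument is in the spirit of \cite{MY}, and of the fact that a
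generic fold of periodic orbits creates an elliptic one \cite{Me}. Since our
metric is given, we cannot appeal to genericity, and we use analyticity
instead.

\subsection{Light rings}
By (iii), $\Omega$ has no local maximum. Consequently
\begin{equation}\label{nocircle}
\text{no level set of $\Omega$ contains a simple closed curve,}
\end{equation}
since the inside of such a curve would be a well.

Let $x_*$ be a light ring, of level $\nu_*$. Take Cartesian coordinates
centered at $x_*$, with basis $e_1,e_2$, in which $\Hess V_{\nu_*}(x_*)$ is
diagonal with first entry $\lambda^2$, $\lambda>0$. The second entry is
nonpositive, as there is no well. Near $x_*$ the set $\{\partial_1\Omega=0\}$
is an analytic curve tangent to $e_2$, which we call the \emph{valley}. Let
$z(y)$ be its point with second coordinate $y$, and put $g(y)=\Omega(z(y))$.

The light rings near $x_*$ are given by the zeros of $g'$. Hence the
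non-isolated light rings form a closed one-dimensional submanifold of $X$. Each
of its components lies in a level set and is therefore compact, so by
\eqref{nocircle} it is empty. Thus light rings are isolated and $g$ is not
constant. As there is no well, either $g$ is strictly monotone near $0$, or it
has a strict local maximum there. In the second case we call $x_*$ a
\emph{saddle}.

We say that pairs $(x_0,T)$ \emph{collapse to} $x_*$ if they tend to
$(x_*,\pi/\lambda)$.

\begin{lemma}\label{small}
Suppose that pairs $(x_0,T)$, with $x$ nonconstant and $\dot x(T)=0$, collapse
to $x_*$. Then they are eventually short brake orbits, and $\be$ tends
uniformly to $e_1$ up to sign.
\end{lemma}

\begin{proof}
The Jacobi field $\dot x/|\ddot x(0)|$ vanishes at $0$ and $T$. Its only
possible limits are therefore $\pm\lambda^{-1}\sin(\lambda s)e_1$, and the
convergence is in $C^\infty$. Dividing by $\sin(\pi s/T)$, we see that
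$\dot x\ne0$ on $(0,T)$ and that $\pm\be\to e_1$ in $C^\infty$. So $Q$ tends
uniformly to a nonpositive constant.
\end{proof}

\subsection{Continuation}

\begin{lemma}\label{compact}
Any sequence of brake orbits with $\mu\ge0$, and with level and action bounded
above, has a subsequence which converges to a brake orbit or collapses to a
light ring.
\end{lemma}

\begin{proof}
The orbits lie in a compact subset of $X$. By \eqref{second} and density,
\begin{equation}\label{noconj}
\int_0^T\big(|\dot Y|^2-H(Y,Y)\big)\,ds\ge0\qquad
\text{for }Y\in H^1_0(0,T).
\end{equation}
Suppose $T\to\infty$. There are then subintervals, of length tending to
infinity, on which the action tends to zero. A subsequence converges on them to
a constant solution, that is, to a light ring. In the limit \eqref{noconj}
holds for all $Y\in C_c^\infty(\R)$ with $H$ constant, contradicting (iii). So
$T$ is bounded. It is also bounded away from $0$, because $\dot x$ is a nonzero
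Jacobi field vanishing at $0$ and $T$. Pass to a limit, which again satisfies
\eqref{noconj}.

If the limit is nonconstant, a zero of $\dot x$ in $(0,T)$ would be an interior
conjugate point. This is excluded by \eqref{noconj}, so the limit is a brake
orbit. If the limit is constant, a limit of $\dot x/|\ddot x(0)|$ shows that $T$
is a multiple of $\pi/\lambda$, and \eqref{noconj} gives $T\le\pi/\lambda$.
\end{proof}

\begin{lemma}\label{norest}
Restoring orbits cannot converge to an orbit with $\mu\ge0$, and cannot
collapse to a light ring.
\end{lemma}

\begin{proof}
Suppose they tend to such a point $\gamma_0\in X\times(0,\infty)$. Since (P) is
excluded, they have $\mu<0$, and hence $\tr<2$. The function $\tr$ extends
analytically to a full neighborhood of $\gamma_0$: take the trace of the
linearized flow on $\R^4$ at time $2T$, and subtract $2$. In both cases
$\tr\gamma_0\ge2$, by Lemma~\ref{short} or by the form of the Hessian at a light
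ring. So $\tr\gamma_0=2$.

The semianalytic set
\[
\{(x_0,T):\ \dot x(T)=0,\ \nabla\Omega(x_0)\ne0,\ \tr(x_0,T)<2\}
\]
has $\gamma_0$ in its closure. Near $\gamma_0$ it consists of brake orbits (in
the second case, by Lemma~\ref{small}). The curve selection lemma \cite{Lo}
gives a continuous arc in this set which tends to $\gamma_0$. Along the arc
$\tr$ takes every value in some interval $(2-\ep,2)$. Almost all such values
satisfy (E), a contradiction.
\end{proof}

\begin{lemma}\label{noflat}
If an orbit of level $\nu_0$ has $\mu\ge0$, then $F(\cdot,\nu_0)\not\equiv0$.
\end{lemma}

\begin{proof}
Call an orbit flat if $\mu\ge0$ and its shooting function vanishes identically
at its own level. Near a flat orbit, the brake orbits of the same level form an
arc of flat orbits, on which the action is constant by \eqref{Sy}. Consider all
flat orbits with a given level and a given positive action. They cannot
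collapse, and a limit of them is flat by analyticity. By Lemma~\ref{compact}
they form a compact one-manifold. The map $(x_0,T)\mapsto x_0$ is a local
homeomorphism from it to the regular part of a level set. If the image were
nonempty it would contain a circle, contrary to \eqref{nocircle}.
\end{proof}

\begin{proposition}\label{branch}
Every repelling orbit, of level $\nu_0$, belongs to a continuous family
$\gamma_\nu$, $\nu_*<\nu\le\nu_0$, of repelling orbits of level $\nu$, which
collapses to a light ring as $\nu\downarrow\nu_*$. Two such families which
agree at one level agree at all their common levels.
\end{proposition}

\begin{proof}
Let $\gamma$ be any orbit with $\mu\ge0$, of level $\nu_1$. By
Lemmas~\ref{norest} and \ref{noflat} there are arbitrarily small boxes
$|y|\le y_1$, $|\nu-\nu_1|\le\ep$ which contain no restoring orbit, on whose
sides $y=\pm y_1$ we have $F\ne0$, and in which $\gamma$ is the only orbit of
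level $\nu_1$. For each $\nu$, the function $F(\cdot,\nu)$ has finitely many
zeros and never changes sign from $+$ to $-$. So the box contains exactly one
repelling orbit of level $\nu$ if $F(-y_1,\nu)<0<F(y_1,\nu)$, and none
otherwise. This condition is independent of $\nu$.

It follows that the repelling orbits are locally a continuous graph over $\nu$,
and that a brake orbit which is a limit of repelling orbits is repelling. This
gives uniqueness and local continuation. By \eqref{Sy}, the action along the
graph is $\min_{|y|\le y_1}S(y,\nu)$, which increases with $\nu$.

Continue the given orbit to a maximal interval $(\nu_*,\nu_0]$. The action
stays bounded, so Lemma~\ref{compact} applies as $\nu\downarrow\nu_*$. No limit
point is a brake orbit, since the family would then extend. Light rings are
isolated and the set of limit points is connected, so the family collapses to a
single light ring.
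\end{proof}

\subsection{Collapse}

\begin{proposition}\label{collapse}
If a family as in Proposition~\ref{branch} collapses to $x_*$, then $x_*$ is a
saddle, and for $\nu$ near $\nu_*$ the endpoints of $\gamma_\nu$ lie on
opposite sides of the valley. Two distinct families cannot collapse to $x_*$
with their initial points on the same side.
\end{proposition}

\begin{proof}
Release a particle from rest at $x_0=z+re_1$, where $z=z(y)$, and put $b=g'(y)$
and $\nu=\Omega(x_0)$. All asymptotics refer to $(r,y)\to0$. We have
$\nu-g(y)\asymp r^2$ and $\nabla\Omega(z)=be_2$. For bounded times $Y=x-z$ is
$O(|r|+|b|)$, and
\[
\ddot Y=-k_\nu(z)\big(\Hess\Omega(z)\,Y+be_2\big)+O(r^2+b^2).
\]
Let $f_1,f_2$ be unit eigenvectors of $\Hess\Omega(z)$ with $f_j=e_j+O(y)$. The
second eigenvalue is $O(g''(y))$, because
$\det\Hess\Omega(z)=\partial_1^2\Omega(z)g''(y)$. Also $yg''(y)=O(b)$ by
analyticity. So the initial displacement $re_1$ contributes only $O(rb)$ to the
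force in the direction $f_2$. Solving the equation, we find
\begin{equation}\label{asym}
\begin{aligned}
\dot x\cdot f_1&=-\lambda r\sin\lambda s+o(|r|+|b|),\\
\dot x\cdot f_2&=-b\,(c(s)+o(1))+O(r^2),
\end{aligned}
\end{equation}
in $C^1$ with respect to $s$. Here $c(s)>0$ for $s>0$, since the second
eigenvalue at $x_*$ is nonpositive.

In particular, collapsing brake orbits have $b=O(r^2)$ and $r\ne0$. They end at
$z-re_1+o(r)$, on the other side of the valley. We may assume that $r>0$ for
the families in question.

On the region $\mathcal R=\{r>0,\ |b|\le r\}$, stop the particle at the unique
time near $\pi/\lambda$ when $\dot x\cdot f_1=0$. Its velocity is then $Gf_2$,
with
\[
G=-b\,(c(\pi/\lambda)+o(1))+O(r^2).
\]
By Lemma~\ref{small} the zeros of $G$ are short brake orbits, and near each of
them $G$ has the sign of its shooting function, when we take $\bn$ close to
$e_2$. The part $r>0$ of the level curve $\Omega=\nu$ is a graph over
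$\{y:g(y)<\nu\}$. If $G$ passes from positive to negative values as $y$
increases along an arc of this graph in $\mathcal R$, then the arc contains a
restoring orbit. By Lemma~\ref{norest}, such arcs cannot shrink to $x_*$.

Suppose $g$ is monotone, say increasing. Just beyond the initial point of
$\gamma_\nu$ we have $G>0$. As $y$ increases to $g^{-1}(\nu)>0$, $r$ tends to
zero and $b$ has a positive limit. At the first point where $b=r$ we have
$G<0$. The arc so obtained shrinks to $x_*$ as $\nu\downarrow\nu_*$, a
contradiction. Thus $x_*$ is a saddle.

At a saddle, $|g'|$ increases as $y$ moves away from $0$. A zero $y_1$ of $G$
of level $\nu$ satisfies
\[
|g'(y_1)|\le C(\nu-g(y_1))\le C(\nu-\nu_*)+C|y_1||g'(y_1)|.
\]
So $|b|\le2C(\nu-\nu_*)=O(r^2)$ for all $y$ between $0$ and $y_1$. The arc of
the level curve between two zeros of $G$ therefore lies in $\mathcal R$. If
both zeros are repelling, $G$ passes from positive to negative values on it.
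Hence there cannot be two families.
\end{proof}

\subsection{Orbits joining components of the axis}
We set $\Omega=+\infty$ on the axis.

\begin{proposition}\label{start}
Let $i\ne j$. For all large $\nu$ there is a repelling orbit of level $\nu$
whose initial and final points are joined to $Z_i$ and $Z_j$, respectively, by
arcs in $\{\Omega\ge\nu\}$ of optical length $O(1/\nu)$.
\end{proposition}

\begin{proof}
Put $d=\min(d_i+d_j)>0$. The minimum is attained exactly on the shortest paths
from $Z_i$ to $Z_j$. These are geodesics. They cannot touch a third component
of the axis, since they would be tangent to it and hence contained in it. So
for some $d'>d$ the compact set $B=\{d_i+d_j\le d'\}$ meets no third component.
With each of its points, $B$ contains the shortest segments from that point to
$Z_i$ and to $Z_j$.

The Jacobi length of a path in $B$ is
\[
L=\int\sqrt{2(-V_\nu)_+}\,|dx|=\nu\int\mathsf m\,d\ell,\qquad
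\mathsf m^2=\Big(\big(1-\tfrac\omega\nu\big)^2
-\big(\tfrac N{\nu R}\big)^2\Big)_+,
\]
where $d\ell$ is optical arclength. For large $\nu$, the part of $B$ where
$\Omega\ge\nu$ consists of two layers along $Z_i$ and $Z_j$, of thickness
comparable to $1/\nu$, in which $d\Omega\neq0$. In fixed small collars of $Z_i$
and $Z_j$, let $\varrho$ be the optical distance from the layers, measured
along normals to the axis. Then $\mathsf m\asymp\min(1,\sqrt{\nu\varrho})$ in
the collars, and $\mathsf m=1+o(1)$ outside $\{\varrho<\nu^{-1/2}\}$, as
$\nu\to\infty$. Also $\mathsf m\le1+o(1)$ on all of $B$.

For small $\varrho_0>0$, minimize $L$ among paths in $B$ joining the two parts
of $\{\varrho\le\varrho_0\}$. The minimum is at most $\nu(d+o(1))$. At a point
with $2^{-k-1}\le\varrho\le2^{-k}$ we may replace the rest of the path, or its
beginning, by a normal segment. Comparison shows that a minimizer spends optical
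length $O(2^{-k})$ in that shell. Summing over $2^{-k}\lesssim\nu^{-1/2}$, we
find that its whole optical length is at most $d+o(1)$, uniformly in
$\varrho_0$.

Let $\varrho_0\to0$. By Arzel\`a--Ascoli we obtain a path minimizing $L$
between the two layers, which we may take to meet them only at its ends. It has
optical length at most $d+o(1)$, so it lies in $\{d_i+d_j<d'\}$ and the
constraint $B$ is inactive. By Maupertuis' principle it is a solution of
\eqref{ode}. At each end the velocity tends to zero and the acceleration has a
nonzero limit, so the end is reached in finite time. We have found a brake
orbit $x$.

Given $\psi\in C^\infty[0,T]$, put $\phi=v\int_0^s2\varkappa\psi/v$ and
$Y=\phi\be+\psi\bn$. This field is smooth, as $\varkappa/v$ is, and is tangent
to $\{\Omega=\nu\}$ at both ends. Along $x+\ep Y$, the function $V_\nu$ is at
most $C\ep^2$, and is positive only for $s$ within $C|\ep|$ of $0$ or $T$. The
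ends can be joined to the layers at a cost $O(\ep^3)$. Hence, by
\eqref{second},
\begin{align*}
L(x)&\le\int_0^T\Big(\tfrac12|\dot x+\ep\dot Y|^2-V_\nu(x+\ep Y)\Big)ds
+O(\ep^3)\\
&=L(x)+\frac{\ep^2}2\int_0^T(\dot\psi^2-Q\psi^2)\,ds+O(\ep^3).
\end{align*}
Thus $\mu\ge0$. By Lemma~\ref{noflat}, $F(y,\nu)\sim cy^k$ with $c\ne0$ and
$k\ge1$. The trajectory defining $F$ stops where $V_\nu=-F^2/2$, so minimality
gives $S(y,\nu)\ge S(0,\nu)-C|y|^{3k}$. By \eqref{Sy}, $S(y,\nu)-S(0,\nu)$ is
asymptotic to a positive multiple of $cy^{k+1}$. As $k+1<3k$, we conclude that
$k$ is odd and $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trap}]
Fix a large level. For each of the six ordered pairs $(i,j)$ of distinct
indices in $\{1,2,3\}$, continue the orbit given by Proposition~\ref{start}. We
obtain six distinct families, collapsing to saddles $x_{ij}$. The endpoints of
the family $(i,j)$ trace paths from $Z_i$ and from $Z_j$ to $x_{ij}$. They
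arrive on opposite sides of the valley, and until then
$\Omega>\Omega(x_{ij})$ on them.

Let $x_*$ be one of the $x_{ij}$ of least level $\nu_*$, and put
\[
\mathcal E=\{x\in\Xb:\ \Omega(x)\ge\nu_*\}\setminus\{x_*\}.
\]
Near $x_*$ this set has two connected pieces, one on each side of the valley.
They lie in different path components of $\mathcal E$. Otherwise we could close
up a short segment through $x_*$, parallel to $e_1$, by a path in $\mathcal E$,
and push the resulting loop off the axis. Its winding numbers about $z(y)$ and
$z(-y)$, for small $y>0$, would differ by one. Since $X$ is simply connected,
one of these two points would lie in an open set $O\Subset X$ with boundary on
the loop. As $g(\pm y)<\nu_*$, this would be a well.

If $x_{ij}\ne x_*$, the two paths above join $Z_i$ to $Z_j$ in $\mathcal E$.
Consequently $x_{ij}=x_*$ if and only if $Z_i$ and $Z_j$ lie in different path
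components of $\mathcal E$. So $Z_1,Z_2,Z_3$ do not all lie in one component,
and one of them, say $Z_1$, lies in a component containing neither of the
others. The families $(1,2)$ and $(1,3)$ then both collapse to $x_*$. Both have
their initial points on the side of the valley which belongs to the component
of $Z_1$. This contradicts Proposition~\ref{collapse}.
\end{proof}

\section{High Energy Quasimodes}\label{sec:quasi}

Let $h=1/m$. A direct calculation gives
\begin{equation}\label{reduce}
\Box_\g\Big(e^{im(\varphi-\nu t)}\frac{w(x)}{\sqrt{NR}}\Big)
=-\frac{2m^2e^{im(\varphi-\nu t)}}{\Lambda\sqrt{NR}}\,P(\nu)w,
\end{equation}
where
\[
P(\nu)=-\frac{h^2}2\Delta+W,\qquad
W=V_\nu+h^2\frac{\Delta\sqrt{NR}}{2\sqrt{NR}} .
\]

\begin{proposition}\label{quasi}
Suppose that $\Omega$ has a well or that there is a stable brake orbit. Then
there is $\delta>0$ such that, for all small $h$, there are a real $\nu=O(1)$
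and a smooth $w$, supported in a fixed compact subset of $X$, with
$\|w\|_{L^2}=1$ and $\|P(\nu)w\|_{H^s}\le C_s\exp(-h^{-\delta})$ for all $s$.
\end{proposition}

The case of a well is standard; compare \cite{HS,TT}. Let
$\nu_0=\min_{\overline O}\Omega$. Replace $O$ by $O\cap\{\Omega<\nu_0+2\ep\}$,
with $\ep$ so small that $k_\nu>0$ on $\overline O$ for $|\nu-\nu_0|\le\ep$ and
$\Omega=\nu_0+2\ep$ on $\partial O$. For small $h$, the lowest Dirichlet
eigenvalue of $P(\nu)$ on $O$ is positive at $\nu_0-\ep$ and negative at
$\nu_0+\ep$, so it vanishes in between. By Agmon's estimate the eigenfunction
is $O(e^{-c/h})$ near $\partial O$, and we cut it off there.

For the rest of the section we fix a stable brake orbit $(x_0,T)$ of level
$\nu_0$. Quasimodes on elliptic closed orbits were constructed by Ralston
\cite{Ra} and, with Gevrey errors, by Cardoso--Popov \cite{CP}. We give a
separate proof because our orbit has turning points, it may be parabolic, and
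$P$ is quadratic in $\nu$. We quantize an approximate first integral of the
kind used in the theory of formal stability \cite{Moser}. Time reversal removes
the obstructions to constructing it.

\subsection{Coordinates}
Let $\Gamma=\{(x(s),\dot x(s))\}\subset\R^4_{x,\xi}$, and let $\Ham$ be the
Hamilton vector field of $\eta=\frac12|\xi|^2+V_\nu(x)$. Functions are called
even or odd according to their parity in $\xi$.

\begin{lemma}\label{coords}
Near $\Gamma\times\{\nu_0\}$ there are analytic coordinates
$(\theta,y,q,\eta,\nu)$, with $\theta\in\R/2T\mathbb Z$, such that $y=q=0$ on
$\Gamma$, $y$ is even, $\theta$ and $q$ are odd, and
\[
\Ham=\Ham_0+O_1\partial_\theta+O_2\partial_y+O_2\partial_q,\qquad
O_j=O\big(|(y,q)|^j+|\eta|+|\nu-\nu_0|\big).
\]
Here $\Ham_0=\partial_\theta+\frac{\pi\alpha}T(q\partial_y-y\partial_q)$ in case
{\rm(E)}, and $\Ham_0=\partial_\theta+q\partial_y$ in case {\rm(P)}. In case
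{\rm(P)}, the flow map $(y,q)\mapsto(y',q')$ from $\theta=0$ to $\theta=T$
within $\{\eta=0,\ \nu=\nu_0\}$ satisfies
\begin{equation}\label{degen}
q'(y,0)\sim-c_0y^{2l-1}\qquad\text{for some }c_0>0,\ l\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be the parameter of the nearest point of $\Gamma$, and let
$(Y,Y')$ be the displacement from that point. Put $\psi=Y\cdot\bn$ and
$\psi'=Y'\cdot\bn-\varkappa Y\cdot\be$, which are even and odd respectively.
Then $(\theta,\psi,\psi',\eta,\nu)$ are coordinates. By \eqref{hill},
$\Ham\psi=\psi'$ and $\Ham\psi'=-Q\psi$ modulo $O_2$.

In case (E), let $\phi$ be the Floquet solution of \eqref{hill} with multiplier
$e^{2\pi i\alpha}$, normalized so that $\phi(-s)=\overline{\phi(s)}$. Set
\[
q-iy=e^{-i\pi\alpha\theta/T}(\phi\psi'-\dot\phi\psi).
\]
In case (P), $\psi_0$ is positive, even and periodic. With $c$ the mean of
$\psi_0^{-2}$, set
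\[
q=\psi_0\psi'-\dot\psi_0\psi,\qquad
cy=\frac\psi{\psi_0}-q\int_0^\theta(\psi_0^{-2}-c)\,ds .
\]
The section $\theta=T$ is $\{\xi\cdot\be(T)=0\}$, and on it
$q=\psi_0(T)\,\xi\cdot\bn(T)$. Hence $q'(y,0)=\psi_0(T)F(cy,\nu_0)$, and
\eqref{degen} is condition (P).
\end{proof}

In case (E) we put $l=1$.

\subsection{An approximate integral}
We use the scales
\[
\ep=h^{\delta_0},\qquad M=\lfloor\ep^{-1/20}\rfloor,\qquad E=\ep^{8l+1}.
\]
Constants $C$ below do not depend on $\delta_0$. We take $\delta_0>0$ so small
that each of the finitely many powers $\ep^{-C}$ which occur is at most
$h^{-1/10}$.

Let $\Op$ be the semiclassical Weyl quantization. The expansion of the symbol
of $\frac ih[P,\Op(a)]$, truncated at order $M$, is
\[
\cL a=\xi\cdot\partial_xa-\sum_{|\beta|\le M,\ |\beta|\text{ odd}}
\frac{(-h^2/4)^{(|\beta|-1)/2}}{\beta!}\,\partial_x^\beta W\,\partial_\xi^\beta a .
\]
The operator $\cL$ is real and maps even functions to odd ones.

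Fix a small $\theta_0>0$. For $1\le s\le4$, let $\cD_s$ be the complex domain
on which $|\im\theta|<s\theta_0$, $|\eta|<s\ep^6$, $|\nu-\nu_0|<s\ep^6$, and
\[
|q\pm iy|<s\ep^3\ \text{ in case (E)},\qquad
|y|<s\ep^3,\ |q|<s\ep^4\ \text{ in case (P)}.
\]
Write $\|\cdot\|_s$ for the supremum norm on $\cD_s$.

\begin{lemma}\label{integral}
There is a holomorphic function $I$ on $\cD_3$, real at real points, with
$\|I\|_3\le\ep^{-C}$ and $\|\cL I\|_3\le e^{-M}$. At real points with
$|\nu-\nu_0|\le E^3$ it satisfies $I\ge5E$ on $\cD_2\setminus\cD_1$, and
$|I|\le E$ within distance $E^3$ of $\Gamma$.
\end{lemma}

\begin{proof}
\emph{An approximate right inverse.} We define a real operator $\cS$ from odd
to even functions.

In case (E), $\Ham_0$ is diagonal on the monomials
$e^{i\pi j\theta/T}(q+iy)^k(q-iy)^{k'}$. Those which it annihilates are the
powers of $q^2+y^2$. They are even, so they do not occur in an odd function. We
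take $\cS=\Ham_0^{-1}$. Cauchy's estimates and the Diophantine condition give
$\|\cS f\|_{s-1/(2M)}\le CM^5\|f\|_s$.

In case (P), the mean $\langle f\rangle$ over $\theta$ of an odd function is
odd in $q$. We set
\[
\cS f=\partial_\theta^{-1}(f-\langle f\rangle)
+\int_0^yq^{-1}\langle f\rangle\,dy,
\]
where $\partial_\theta^{-1}$ is the primitive of mean zero. By the Schwarz
lemma $\|\cS f\|_s\le C\ep^{-1}\|f\|_s$. The error
$\Ham_0\cS f-f=q\partial_y\partial_\theta^{-1}(f-\langle f\rangle)$ is at most
$C\ep M\|f\|_s$ on $\cD_{s-1/M}$.

In both cases Cauchy's estimates give
\begin{align*}
\|(\Ham-\Ham_0)a\|_{s-1/(2M)}&\le C\ep^2M\|a\|_s,\\
\|(\cL-\Ham)a\|_{s-1/(2M)}&\le h\|a\|_s .
\end{align*}
For the second we use polydiscs in $\xi$ of radius $c\ep^6/M$, so that the
terms with $|\beta|=j\ge3$ contribute at most
$h^{-1}(ChM^2\ep^{-6})^j\|a\|_s$. Altogether, for odd $f$,
\[
\|f-\cL\cS f\|_{s-1/M}\le\ep^{1/2}\|f\|_s .
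\]

\emph{Iteration.} Let $I_0=q^2+y^2$ in case (E) and $I_0=q^2$ in case (P), and
put $I_{j+1}=I_j-\cS\cL I_j$. These functions are even, and
$\|\cL I_0\|_4\le\ep^2$. Hence
\[
\|\cL I_j\|_{4-j/M}\le\ep^{2+j/2},\qquad
\|I_M-I_j\|_3\le\ep^{j/2}\qquad(0\le j\le M).
\]

\emph{Positivity.} Perform $20l$ steps of the same iteration with $\Ham$ in
place of $\cL$, restrict to $\eta=0$, $\nu=\nu_0$, and call the result
$J(\theta,y,q)$. It is even, analytic near $\Gamma$, and independent of $h$.
Since $\Ham$ and $\cS$ do not lower the order of vanishing on $\Gamma$, we have
$J=I_0+O(|(y,q)|^3)$. The estimates above give $|\Ham J|\le\ep^{10l}$ for
$|(y,q)|\le\ep^4$, for every small $\ep$. Therefore
$\Ham J=O(|(y,q)|^{2l+1})$. We claim that
\begin{equation}\label{pos}
J\ge c\,|(y,q)|^{2l}\qquad\text{at real points near }\Gamma .
\end{equation}

This is clear in case (E). In case (P), $J$ is even in $q$ on the sections
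$\theta=0$ and $\theta=T$, and $J(T,y,q)=B(y)+q^2(1+o(1))$. We have
\[
J(T,y',q')=J(0,y,q)+O(|(y,q)|^{2l+1}),
\]
and $(y',q')=(y+Tq,q)$ to first order. Differentiating in $q$ at $q=0$ gives
\[
(T+o(1))B'(y')+(2+o(1))\,q'(y,0)=O(y^{2l}).
\]
By \eqref{degen}, $B(y)\sim c_0y^{2l}/(lT)$. This proves \eqref{pos} on
$\theta=T$. The flow carries it to all $\theta$, since in bounded time it
changes $J$ by $O(|(y,q)|^{2l+1})$ and $|(y,q)|$ by a bounded factor.

The first $20l$ steps of the two iterations differ by $O(h\ep^{-C})$. Cauchy's
estimates in $\eta$ and $\nu$ therefore give
\[
|I_M-J|\le C\ep^{-6}|\eta|+o(E)\le\tfrac12E^{-4}\eta^2+o(E)
\]
at real points of $\cD_2$ with $|\nu-\nu_0|\le E^3$. Let $p_2=\eta^2+O(h^2)$ be
the Weyl symbol of $P^2$. It is a quartic polynomial in $\xi$, so $\cL p_2=0$
exactly. Set $I=I_M+E^{-4}p_2$. Outside $\cD_1$ we have $|\eta|\ge\ep^6$ or
$|(y,q)|\ge\ep^4$, so $I\ge5E$ by \eqref{pos}. Within distance $E^3$ of
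$\Gamma$ we have $\eta=O(E^3)$, so $I=o(E)$.
\end{proof}

\subsection{Quantization}
Call a symbol $r$ on $\R^4$ \emph{tame} if
$|\partial^\beta r|\le\ep^{-C(1+|\beta|)}\beta!^2$ for all $\beta$. All cutoffs
below take values in $[0,1]$ and belong to the Gevrey class of order $2$. After
rescaling by powers of $\ep$ they are tame.

Choose cutoffs $\zeta_0,\zeta_1,\zeta_2\in C_c^\infty(X)$. We require that
$\zeta_0=1$ near the orbit, that each of the others equals $1$ near the support
of the previous one, and that $\partial_\nu V_\nu<0$ on $\supp\zeta_2$ at
$\nu=\nu_0$. This is possible by \eqref{mono}. Replace $W$ by
$\zeta_2W+(1-\zeta_2)(1+\nu_0-\nu)$. Then $P(\nu)$ is defined on $H^2(\R^2)$, it
is self-adjoint for real $\nu$, and
\begin{equation}\label{monoW}
\partial_\nu W\le-c<0\qquad\text{on $\R^2$, for real $\nu$ near }\nu_0 .
\end{equation}

Let $\nu$ be real with $|\nu-\nu_0|\le E^3$. Let $\chi$ be a tame cutoff equal
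to $1$ on the real part of $\cD_1$ and supported in that of $\cD_2$. Put
\[
a=\chi I+1-\chi,\qquad A=\Op(a).
\]
Then $a$ is real and tame, and $a\ge5E$ outside $\cD_1$.

We use two standard facts \cite[Chapter 4]{Zw}. First, for a fixed $C_0$,
\[
\|\Op(r)\|\le C\sum_{|\beta|\le C_0}h^{|\beta|/2}\sup|\partial^\beta r| .
\]
Second, by Taylor's formula, the remainder after $M$ terms in the expansion of
$\Op(r)\Op(a)$ has norm at most
\[
\frac{(Ch)^M}{M!}\max\ \sup|\partial^\beta r|\,\sup|\partial^{\beta'}a|,
\]
where the maximum is over $M\le|\beta|,|\beta'|\le M+C_0$.

\begin{lemma}\label{elliptic}
If $r$ is tame and the interval $\mathcal J$ has distance at least $E/2$ from
$a(\supp r)$, then $\|\Op(r)1_{\mathcal J}(A)\|\le e^{-M/3}$.
\end{lemma}

\begin{proof}
For $k\le M^3$ put
\[
|r|_k=\sup_{\R^4}\sum_{|\beta|\le k}
\frac{\ep^{C_1|\beta|}}{\beta!}|\partial^\beta r|,
\]
with $C_1$ large. Tame symbols have $|r|_k\le\ep^{-C}$, and
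$|\partial r|_{k-1}\le k\ep^{-C_1}|r|_k$. At each point the sum is
submultiplicative, and for $a$ its terms with $\beta\ne0$ add up to at most
$E/4$. So for $z\in\mathcal J$ a Neumann series gives
$|r/(a-z)|_k\le4E^{-1}|r|_k$.

Let $r'$ be $r$ minus the first $M$ terms in the expansion of the symbol of
$\Op(r/(a-z))(A-z)$. Then $\supp r'\subset\supp r$ and
\[
|r'|_{k-M}\le h\ep^{-C}|r|_k\le h^{1/2}|r|_k .
\]
The remainder in the expansion has norm at most $h^{M/2}|r|_k$ if $k\geq M+C_0$.
Repeating this step $M$ times, starting from $k=M^3$, we obtain
\[
\Op(r)=B_z(A-z)+O(e^{-M}),\qquad\|B_z\|\le h^{-1}.
\]

Since $\|A\|\le h^{-1}$, we can cover the part of the spectrum in $\mathcal J$
by $O(h^{-1}e^M)$ disjoint subintervals of length at most $e^{-M}$. On the
spectral subspace of each, $\Op(r)$ has norm $O(h^{-1}e^{-M})$. By
Cauchy--Schwarz the total norm is $O(h^{-3/2}e^{-M/2})$.
\end{proof}

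\begin{proof}[Proof of Proposition~\ref{quasi} for a stable brake orbit]
We have $\frac ih[P,A]=\Op(\cL a)+O(e^{-M})$. Moreover $\cL a=\chi\cL I+r$,
where $r$ is tame and supported in $\{a\ge5E\}$. Lemmas~\ref{integral} and
\ref{elliptic} give
\[
\|[P,A]\,1_{[-4E,4E]}(A)\|\le e^{-M/3}.
\]
Let $\Phi=\phi(A/E)$, where $\phi\in C_c^\infty((-4,4);[0,1])$ equals $1$ on
$[-2,2]$. Fourier inversion and the identity
\[
[P,e^{itA}]=i\int_0^te^{i(t-t')A}[P,A]e^{it'A}\,dt'
\]
show that $\|[P,\Phi]\Phi\|\le CE^{-1}e^{-M/3}$. Together with the adjoint
estimate this yields
\begin{equation}\label{comm}
\|[P,\Phi^2]\|\le e^{-M/4}.
\end{equation}

Let $f_0=(\pi h)^{-1/2}e^{-|x-x_0|^2/2h}$ and $f=\Op(r_0)f_0$. Here $r_0$ is a
tame cutoff supported in the ball of radius $E^3$ about $(x_0,0)\in\Gamma$, and
equal to $1$ on the ball of half that radius. Then $f$ is independent of $\nu$,
and $f=f_0+O(h^\infty)$ in every Sobolev space. Since $|a|\le E$ on $\supp r_0$
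and $a=1$ on $\supp(1-\zeta_0)$, Lemma~\ref{elliptic} gives
\begin{equation}\label{loc}
\|(1-\Phi^2)f\|\le2e^{-M/3},\qquad\|(1-\zeta_0)\Phi\|\le e^{-M/3}.
\end{equation}

We now choose $\nu$. Put $\tau=e^{-M/20}$ and $G(\nu)=(P(\nu)-i\tau)^{-1}$.
Since $W$ is a quadratic polynomial in $\nu$, \eqref{monoW} shows that $G$ is
holomorphic on the closed upper half-disc of radius $E^3$ about $\nu_0$, with
$\|G(\nu)\|\le(\tau+c\im\nu)^{-1}$. From
$\|(P(\nu)-V_\nu(x_0))f\|\le Ch^{1/2}$ we get
\[
\langle G(\nu)f,f\rangle
=\frac{\|f\|^2+O(h^{1/2}\|G(\nu)\|)}{V_\nu(x_0)-i\tau}.
\]
Here $V_\nu(x_0)\sim-c_1(\nu-\nu_0)$ with $c_1>0$. Deforming the diameter of the
half-disc to the semicircle, we find
\[
\int_{\nu_0-E^3}^{\nu_0+E^3}\langle G(\nu)f,f\rangle\,d\nu
=\frac{i\pi}{c_1}+o(1)+O(h^{1/2}E^{-3}M)=\frac{i\pi}{c_1}+o(1).
\]
So for some real $\nu$ in this interval, $v=G(\nu)f$ satisfies
$\tau\|v\|^2=\im\langle v,f\rangle\ge1$. Thus
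$\tau^{-1/2}\le\|v\|\le2\tau^{-1}$.

For this $\nu$, \eqref{comm} and \eqref{loc} give
\[
\|(1-\Phi^2)v\|=\big\|G(\nu)\big((1-\Phi^2)f-[P,\Phi^2]v\big)\big\|\le e^{-M/8},
\]
and hence $\|(1-\zeta_0)v\|\le1$. Put $w=\zeta_1v/\|\zeta_1v\|$. We have
\[
P\zeta_1v=\zeta_1f+i\tau\zeta_1v+[P,\zeta_1]v .
\]
Apply interior elliptic estimates to $(P-i\tau)v=f$, noting that $v$ is $O(1)$
in $L^2$ near $\supp\nabla\zeta_1$. They give
$\|Pw\|_{H^s}\le C_sh^{-C_s}\tau^{1/2}$. The operator $P$ is unmodified on
$\supp w$, and $M\sim h^{-\delta_0/20}$. This proves the proposition for any
$\delta<\delta_0/20$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Theorem~\ref{trap} and Proposition~\ref{quasi} provide $\nu$ and $w$ for
$h=1/m$. Let $\sigma_m=m\nu$, and let $v_m$ be the normalization of
$e^{im\varphi}w/\sqrt{NR}$. Elliptic estimates for $P(\nu)$ give
$\|v_m\|_{H^s}\le C_sm^s$. Part (a) now follows from \eqref{reduce}, after
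decreasing $\delta$.

By Duhamel's formula, $e^{-i\sigma_mt}v_m$ is the sum of two terms. The first
is the solution with data $(v_m,-i\sigma_mv_m)$. The second is an integral over
$t'\in[0,t]$ of solutions starting at time $t'$, whose data are supported in $K$
and have size $O(e^{-m^\delta})$ in every Sobolev norm. Hence
\[
1\le C_sm^{s+1}D_s(t)+C_s\,t\,e^{-m^\delta}\sup_{t'\le t}D_s(t').
\]
If $D_s$ is bounded, take $m=\lceil(2\log t)^{1/\delta}\rceil$. Then
$D_s(t)\ge c_s(\log t)^{-(s+1)/\delta}$ for all large $t$. If $D_s$ is unbounded
then, being locally bounded, it has infinite upper limit.

If \eqref{led} held, the same decomposition and Minkowski's inequality in
$L^2([0,t]\times K)$ would give
\[
t^{1/2}\le Cm^{s+1}+Cte^{-m^\delta}.
\]
This is false for $t=m^{2s+4}$ and large $m$, which completes the proof of (b).

For (c), let $\Theta(t)=\exp\sqrt{\log(2+t)}$. Suppose that
$\sup_t\Theta(t)\|u(t)\|_{L^2(K)}$ is finite on a nonmeagre subset of the
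Fr\'echet space of smooth data supported in $K$. By the Banach--Steinhaus
theorem, $D_s(t)\le C/\Theta(t)$ for some $s$. This contradicts (b). Since
$\Theta(t)=o(t^\ep)$ for every $\ep>0$, part (c) follows. \qed

\appendix

\section{Verification of the hypotheses}\label{app}

This appendix proves Corollary~\ref{cor}. In the explicit examples (i) is
evident. The axis is totally geodesic because the optical metric is invariant
under reflection in it.

\subsection{Majumdar--Papapetrou spacetimes}
In cylindrical coordinates $N=U^{-1}$, $R=\rho U$ and $\omega=0$. The optical
metric $U^4|d\mathbf x|^2$ is asymptotically Euclidean at infinity and, after
an inversion, at each center. Each end contains two opposite rays of the axis,
belonging to different components. So $d_i+d_j$ is proper.

Light rays solve $\ddot{\mathbf x}=\frac12\nabla U^4$ with
$|\dot{\mathbf x}|^2=U^4$. Therefore
\[
\frac{d^2}{ds^2}\frac{|\mathbf x-\mathbf x_j|^2}2
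=U^3\big(U+2(\mathbf x-\mathbf x_j)\cdot\nabla U\big).
\]
This is negative near $\mathbf x_j$ and positive near infinity. So
$|\mathbf x-\mathbf x_j|$ has no small local minimum and no large local maximum
along a ray, which gives (ii).

Finally $\Omega=\rho^{-1}U^{-2}$, and both $U$ and $\log\rho$ are harmonic in
$\R^3$ off the axis. Hence $\Delta_{\R^3}\log\Omega=2|\nabla\log U|^2$. At a
light ring $2\nabla\log U=-\nabla\log\rho$, so this equals $1/(2\rho^2)>0$.
This proves (iii).

\subsection{Nondegenerate black holes}
In an asymptotically flat end, where $\g$ differs from the Minkowski metric by
symbols of negative order, $|\mathbf x|^2$ is strictly convex along null
geodesics for large $|\mathbf x|$. The function $d_i+d_j$ tends to infinity
there, as above.

Near a nondegenerate horizon, let $\varrho$ be the $\qq$-distance to the
bifurcation sphere. Then $\qq=d\varrho^2+b^2d\vartheta^2$,
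$N=\kappa_0\varrho+O(\varrho^2)$ with $\kappa_0>0$, and
$\partial_\varrho\omega=O(\varrho)$. The functions $\partial_\varrho\log b$ and
$\partial_\varrho\log R$ are bounded. The optical metric is comparable to the
hyperbolic metric $\varrho^{-2}(d\varrho^2+d\vartheta^2)$, so $d_i+d_j\to\infty$
at the horizon. Along an affinely parametrized null geodesic, Hamilton's
equations give
\[
\ddot\varrho=-(N\dot t)^2\big(\varrho^{-1}+O(1)\big)<0 .
\]
So $\varrho$ has no small local minimum, and (ii) holds.

Let $\mathbf k=\partial_t+\Omega(x_*)\partial_\varphi$ be the null tangent to a
light ring $x_*$. Then
\[
NR\,\Delta_\qq\Omega=\operatorname{Ric}(\mathbf k,\mathbf k)\qquad\text{at }x_* .
\]
This identity is due to Cunha, Berti and Herdeiro \cite{CBH}; see also
\cite{Sh}. It is Bochner's formula
$\frac12\Box_\g|\mathbf k|^2=|\nabla\mathbf k|^2
-\operatorname{Ric}(\mathbf k,\mathbf k)$ for the Killing field $\mathbf k$,
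whose derivative is a null two-form at $x_*$. Under the null energy condition
$\Hess\Omega(x_*)$ thus has nonnegative trace. If it is not zero, it has a
positive eigenvalue.

\subsection{Bach--Weyl spacetimes}
Here $N=e^\Psi$, $R=\rho e^{-\Psi}$ and $\omega=0$, where $\Psi$ is the Newtonian
potential of two rods $[z_1,z_2]$ and $[z_3,z_4]$ on the axis, of density
$\frac12$. The spacetime is vacuum and its horizons are nondegenerate, so we
need only decide when $\Hess\Omega$ can vanish at a light ring. Let $r_j$ be the
Euclidean distance to the point $z_j$ of the axis. Then
\[
\partial_z\log\Omega=\sum_j\frac{(-1)^j}{r_j},\qquad
\rho\,\partial_\rho\log\Omega=\sum_j(-1)^j\frac{z_j-z}{r_j}-1 .
\]

The vanishing of $\partial_z\log\Omega$ and $\partial_\rho\partial_z\log\Omega$
gives $r_1^{-k}+r_3^{-k}=r_2^{-k}+r_4^{-k}$ for $k=1,3$. Hence
$\{r_1,r_3\}=\{r_2,r_4\}$. As $z$ cannot be the midpoint of both rods,
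$r_1=r_4$ and $r_2=r_3$. So the rods are symmetric about the height of the
light ring, which we take to be $z=0$.

Put $c_j=z_j/r_j$. The vanishing of $\partial_\rho\log\Omega$ and
$\partial_z^2\log\Omega$ gives
\[
c_4-c_3=\tfrac12,\qquad c_4(1-c_4^2)=c_3(1-c_3^2).
\]
Thus $c_3=(\sqrt5-1)/4$ and $c_4=(\sqrt5+1)/4$, so $z_4/z_3=2+\sqrt5$. The ratio
of each rod to the gap is $(z_4-z_3)/(2z_3)=(1+\sqrt5)/2$. This is the
configuration at which Coelho and Herdeiro \cite{CH} found that two light rings
merge. Every other Bach--Weyl spacetime satisfies (iii). \qed

\end{document}
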